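# Satisfiability of Two-Variable Logic over Trees with Ordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-variable first-order logic over finite unranked trees whose nodes carry data values from a linear order. Formulas may compare values, and may use any nonempty set of the predicates ↓ (child), ↓⁺ (descendant), → (next sibling) and →⁺ (following sibling). We settle the satisfiability problem for all fifteen logics. It is undecidable if ↓⁺ is present or if both sibling predicates are present, and it is Ackermann-complete in the five remaining cases. This extends the decidability theorem of Bojańczyk, Muscholl, Schwentick and Segoufin from data equality to data order. We also show that with ↓⁺ and data equality alone the problem is Ackermann-hard, already for guarded formulas over singular trees. Over words, the corresponding logic is only NExpTime-complete.

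## 1 Introduction

The two-variable fragment of first-order logic, FO², is decidable [20] and NExpTime-complete [13]. It cannot define orders or trees, so its behaviour over such structures requires separate study. Over words the complexity stays the same [10]. Over finite unranked trees, Charatonik, Kieroński and Mazowiecki proved that FO²[↓,↓⁺,→,→⁺] is ExpSpace-complete, and that hardness holds already for guarded formulas using only ↓⁺ [6]; see also [2].

The trees that motivate this work, such as XML documents, also carry data values. Write ∼ for equality of values. Bojańczyk, Muscholl, Schwentick and Segoufin proved that FO²[↓,→,∼] is decidable [5]. The logic with all four navigational predicates and ∼ is equivalent to reachability in an extension of branching vector addition systems [14]. Reachability in the unextended model was recently shown decidable by Bizière, Leroux and Sutre, who list the extension as open [3]. We do not address that question.

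Dates, prices and strings are also compared by order, which gives a total preorder ≲ on the nodes. Over words, FO² with ≲ is ExpSpace-complete when positions can be compared by their order [22], and undecidable when the successor of positions is available as well [4]. With the successor alone, Manuel and Zeume proved decidability provided that each value occurs a bounded number of times [18]. We know of no earlier proof without this bound. Adding the successor relation of the data order makes the unbounded case undecidable [17]. For recent work on two-dimensional structures see [1].

Less is known over trees. Tan's automata for ordered data trees have a decidable emptiness problem, but they compare neighbouring nodes only for equality [23]. Toruńczyk and Zeume decide countable satisfiability for a tree order together with a linear order, which corresponds to pairwise distinct values [24].

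We give a complete classification for finite trees. The case without navigational predicates is NExpTime-complete [12], so we leave it out.

**Main Theorem.** *Let ∅ ≠ τ ⊆ {↓,↓⁺,→,→⁺}. Satisfiability of FO²[τ,≲] over finite data trees is Ackermann-complete if τ ⊆ {↓,→} or τ ⊆ {↓,→⁺}. In all other cases it is undecidable.*

The upper bound comes from reading a model in the order of its data values, with counters for the pending connections. This idea is used for words and linear orders in [18, 7]. Trees present two further difficulties: a node is compared with unboundedly many children, and the pieces counted must form a single tree. We handle both by turning models into derivations of a context-free grammar whose nonterminals are indexed by data values.

The lower bounds show that ↓⁺ is much stronger than its counterpart on words, because side branches can record injections between data values. With ≲ this gives undecidability. With ∼ alone it gives Ackermann-hardness, whereas FO² over words with position order and ∼ is NExpTime-complete [4]. Both bounds hold for the guarded formulas and singular trees considered in [6]. Non-primitive-recursive bounds without successor axes were previously known for fragments of XPath [11].

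## 2 Preliminaries

**Trees and logics.** A *data tree* is a finite, nonempty, unranked, ordered tree with unary predicates, a number n ≥ 1, and a function ℓ from its nodes to {1,…,n}. We call ℓ(v) the *level* of v. It is the data value of v and is unrelated to depth. Some levels may be unoccupied.

The formulas x ≲ y, x ≺ y and x ∼ y mean ℓ(x) ≤ ℓ(y), ℓ(x) < ℓ(y) and ℓ(x) = ℓ(y). The *sign* sg(x,y) ∈ {−,0,+} is the sign of ℓ(y) − ℓ(x). A *group* is the set of all children of a node. The root forms a group by itself.

FO²[τ,≲] and FO²[τ,∼] allow equality, unary predicates, the predicates in τ and the indicated data comparison. In the guarded fragment GF², each quantifier is relativised by an atom containing all free variables of its scope. A tree is *singular* if each node satisfies exactly one unary predicate.

**Counter automata.** A *counter automaton* has finitely many states and counters over ℕ. Each transition increments, decrements or zero-tests one counter. An *accepting run* goes from the initial state to the final state, with all counters zero at both ends. The existence of such a run is undecidable [19].

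A *VASS* is a counter automaton without zero tests. For VASS the problem is Ackermann-complete [16, 8, 15]. Here Ackermann is the class **F**_ω, which is closed under primitive recursive reductions [21]. All our constructions are primitive recursive.

**Normal form.** Until the end of Section 3, fix H ∈ {→,→⁺} and a sentence φ of FO²[↓,H,≲]. By Scott's transformation (see [13]), which adds only unary predicates, we may assume that

$$\varphi=\forall x\forall y\,\chi(x,y)\;\wedge\;\bigwedge_i\forall x\exists y\,\psi_i(x,y),$$

where χ and the ψᵢ are quantifier-free.

A node w is *near* u if u↓w, w↓u, uHw or wHu. Its *position* relative to u is then, respectively, *child*, *parent*, *right* or *left*. Let N[u] consist of u and the nodes near u. Nodes outside N[u] are *far* from u. Being far is a symmetric relation.

**Types.** A *1-type* is a set of unary predicates of φ. Let K be the number of 1-types. The truth of a quantifier-free formula at a far pair depends only on the two 1-types and the sign.

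Fix 28K *local marks* and 56K *global marks*. A *colour* consists of a 1-type, at most one local mark and at most one global mark. In a coloured data tree, the *view* of u is the set of triples

(position of w, sg(u,w), colour of w), for w near u.

Sorting the triples by position divides a view into four *parts*, each a set of pairs (sign, colour).

A *label* consists of a colour and a set of such triples. A data tree with labels is *well-labelled* if the second component of each label is the actual view of its node. Its *trace* is the word of length n whose i-th letter records, for every label, whether that label occurs on level i zero times, once, or at least twice.

## 3 Decidable logics

Our aim in this section is the upper bound.

**Theorem 1.** *Satisfiability of FO²[↓,→,≲] and of FO²[↓,→⁺,≲] over finite data trees is in Ackermann.*

We first reduce φ to a regular condition on traces. We then generate the traces of well-labelled trees by a grammar, and finally simulate the grammar by a VASS.

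**Far pairs.** Views describe only near pairs. To control the others we mark boundedly many representatives, a method also used in [4, 5].

**Lemma 2.**

(a) *For any nodes y₁, y₂, …, the sequence Iⱼ = N[y₁] ∩ … ∩ N[yⱼ], j ≥ 1, decreases strictly at most 14 times.*

(b) *Let X and Y have 13 nodes each. Suppose that no pair in (X∪{x}) × (Y∪{y}), except possibly (x,y), is far. Then (x,y) is not far.*

*Proof.* Every set N[u] is a union of at most two groups and at most four further nodes. One of the groups is the set of children of u. The other, present only if H is →⁺, is the group of u. Consequently:

(∗) If N[u] contains five nodes of a group G, then it contains G. Moreover, either u is the parent of the nodes of G, or H is →⁺ and u ∈ G.

For (a), give a set I the weight Σ_G min(5, |I∩G|). The weight of I₁ is at most 14. If Iⱼ ≠ Iⱼ₋₁, then some group G loses a node. By (∗), at most four nodes of G remain, so the weight drops.

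For (b), we have Y ⊆ N[x], so some group G contains five nodes of Y. Let p be their parent. By (∗), every node of X∪{x} is p or, if H is →⁺, belongs to G. Thus H is →⁺, and G contains at least twelve nodes of X. Since X ⊆ N[y], property (∗) gives y ∈ G∪{p}. No two nodes of G∪{p} are far. ∎

**Lemma 3.** *One can compute a finite automaton 𝒜 such that φ is satisfiable iff 𝒜 accepts the trace of some well-labelled data tree.*

*Proof.* Call w *visible* from u if w has a global mark, or if w has a local mark and lies on the level of u. Consider the following conditions on a well-labelled tree.

1. Each global mark occurs at most once. Each local mark occurs at most once on each level.
2. Let u have 1-type α. If u has no local mark, then its level contains at least 13 locally marked nodes of type α. If u has no global mark, then there are at least 13 globally marked nodes of type α on levels ≤ ℓ(u), and at least 13 on levels ≥ ℓ(u).
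3. Both χ(u,w) and χ(w,u) hold whenever w is in N[u] or is visible from u.
4. For all u and i, ψᵢ(u,w) holds for some w that is in N[u] or is visible from u.

These are first-order properties of the trace. This is clear for 1 and 2. For 3 and 4, the label of u determines the atomic types of all pairs (u,w) with w ∈ N[u]. By 1, a visible node w is in N[u] exactly when its mark occurs in the colour of u or in the view of u, with sign 0 in the case of a local mark. If w is far, the trace supplies its 1-type and the sign. Let 𝒜 check conditions 1–4.

Suppose the conditions hold. Condition 4 provides all witnesses. Assume that (x,y) violates χ. By 3, the pair is far and neither node is visible from the other. Using 2, choose sets X and Y of 13 marked nodes, having the 1-types of x and y respectively, as follows.

- If x ∼ y, take locally marked nodes on their level.
- If x ≺ y, take globally marked nodes, with X on levels ≤ ℓ(x) and Y on levels ≥ ℓ(y).
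- If y ≺ x, proceed symmetrically.

Every pair in (X∪{x}) × (Y∪{y}) has the same 1-types and sign as (x,y), so it violates χ if it is far. In each pair other than (x,y), one node is visible from the other. By 3, none of these pairs is far. This contradicts Lemma 2(b).

Conversely, take a model of φ. In a list y₁, y₂, … of nodes, call yⱼ *essential* if j = 1 or Iⱼ ≠ Iⱼ₋₁. By Lemma 2(a), there are at most 15 essential nodes. For any u, the first listed node far from u, if there is one, is essential.

For each 1-type α, assign distinct marks to nodes of type α as follows.

- On each level, locally mark 13 of them, or all if there are fewer. Also locally mark the essential nodes in an arbitrary list of the α-nodes of that level.
- Globally mark 13 lowest and 13 highest ones, or all if there are fewer. Also globally mark the essential nodes in two lists of all α-nodes, one sorted by increasing level and one by decreasing level.

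Add the actual views. Conditions 1–3 hold. Suppose u has a far witness w of type α. Use the list for its level, the decreasing list or the increasing list, according as sg(u,w) is 0, + or −. The first node far from u in that list has the same sign and is visible from u. It can replace w, so 4 holds. ∎

**Families and grammars.** A *level grammar* has finitely many nonterminals, an axiom S, and finitely many rules

$$X\Rightarrow o;\ (Y_1,s_1)\cdots(Y_k,s_k),\qquad k\ge0,$$

where o is a label or is absent, and the sᵢ are signs. An *n-level derivation* is a complete derivation tree from S whose nodes have levels in {1,…,n}, such that the sign from a node to its i-th child is sᵢ. A node *emits* o on its level. The emitted labels define a trace, just as for data trees.

We may allow the sequences after the semicolon to range over a regular language. Such a rule unfolds into ordinary rules by using the states of an automaton as extra nonterminals, joined by the sign 0.

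A *family* consists of a node and its possibly empty sequence of children, with their labels and levels. It is *correct* if the child part of the parent's label, and the other three parts of each child's label, agree with the actual views. A tree is well-labelled iff all its families are correct and its root label has empty parent, left and right parts.

For H = →⁺ we need to describe a group one level at a time. We do so by retaining extremal positions, following the idea of the profiles in [22].

Consider words whose letters are labels or pairs (s,γ), where s ∈ {−,+} and γ is a colour. A pair stands for a sibling on a lower or a higher level. We say that a pair *shows* itself, and that a label of colour γ shows (0,γ). Such a word is a *layer* if:

- each pair occurs at most twice, and
- at each position carrying a label, the left and right parts of that label are exactly the sets of pairs shown to its left and to its right.

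The *source* of a layer is obtained by replacing each label of colour γ by (+,γ), and then keeping only the first and last occurrence of each letter. Its *target* is obtained in the same way, using (−,γ). There are finitely many sources and targets, and the layers with a given source and target form a regular language.

A *chain* is a sequence of layers w₁,…,wₘ such that w₁ has no letter of sign −, wₘ has no letter of sign +, and the target of each wⱼ is the source of wⱼ₊₁.

**Lemma 4.** *Let H be →⁺. Consider labelled nodes on levels t₁ < … < tₘ, and let Bⱼ be the possibly empty multiset of labels on level tⱼ. The nodes can be arranged in a sequence of siblings with correct left and right parts iff there is a chain in which the labels of wⱼ form Bⱼ. In every such chain, wⱼ shows exactly the pairs (sign of ℓ(v) − tⱼ, colour of v) for the given nodes v.*

The proof is in the appendix.

**Lemma 5.** *One can compute a level grammar whose derivations have exactly the traces of the well-labelled data trees.*

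*Proof.* Introduce a nonterminal [a] for each label a. Add the rule S ⇒ ([a],0) whenever a has empty parent, left and right parts.

We give rules by which [a], on level t, emits a and produces exactly the possible multisets of children of a correct family with parent label a and parent level t. A child with label b is produced as [b] on its own level. Auxiliary nonterminals emit nothing. The lemma then follows by induction on trees in one direction and on derivations in the other.

*Case H = →.* Encode a family with parent p and children v₁,…,vₖ by

$$(b_1,\pi_1)\,s_1\,(b_2,\pi_2)\cdots s_{k-1}\,(b_k,\pi_k),$$

where bᵢ is the label of vᵢ, πᵢ = sg(p,vᵢ), and sᵢ = sg(vᵢ,vᵢ₊₁). For a fixed parent label a, correctness is a condition on consecutive children and on the set of letters used. It therefore defines a regular language Lₐ. Let M be the disjoint union of automata for these languages.

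We decompose the sequence at its extremal levels, as in a Cartesian tree [26]. For states q,q′ of M and π ∈ {−,+}, introduce a nonterminal ⟨q,q′,π⟩. On level t it will produce nonempty sequences of children that take M from q to q′ when read with second component π. Their levels will all be ≥ t if π is +, and all ≤ t if π is −.

The right-hand side of a rule is a sequence of *items*. An item is either a single child ([b],0) or a block (⟨r,r′,s⟩,s) with s ≠ 0. We forbid two consecutive blocks of the same sign. Hence, if consecutive items have signs s and s′, the sign from the last child of the first to the first child of the second is necessarily that of s′ − s, reading signs as −1, 0, 1.

The items must be joined by a run of M. This run reads the forced sign between consecutive items, reads one letter for each single child, and passes from r to r′ across a block ⟨r,r′,s⟩. In addition:

- For [a], items may have any sign, a single child is read as (b,0), and the run is accepting for Lₐ.
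- For ⟨q,q′,π⟩, the sequence is nonempty, items have sign 0 or π, a single child is read as (b,π), and the run goes from q to q′.

These conditions are regular. By induction, blocks have the stated property and all signs read by M are the actual signs. So every family produced is correct.

Conversely, cut the children of a correct family into single children on the parent's level, maximal blocks above that level, and maximal blocks below it. Place each upper block on its minimum level and each lower block on its maximum level, and cut again. Every block then contains a single child on its own level, so the process terminates and gives a derivation.

*Case H = →⁺.* Let t₁ < … < tₘ be the levels occupied by the children or the parent. We generate a chain for these levels, starting at the parent's level and continuing in both directions.

Introduce nonterminals ⟨a,z,s⟩, where z is a source or a target and s ∈ {−,+}. Each rule chooses a layer w and produces ([b],0) for every occurrence of a label b in w. The *upward continuation* of w is (⟨a,target(w),+⟩,+). It is produced, when called for below, only if w has a letter of sign +. Symmetrically, the *downward continuation* is (⟨a,source(w),−⟩,−), produced only if w has a letter of sign −. Let γ be the colour of a.

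- For [a], the layer shows exactly the child part of a. Its labels have parent part {(0,γ)}. Both continuations are called for.
- For ⟨a,z,+⟩, the layer has source z. Its labels have parent part {(−,γ)}. The upward continuation is called for.
- For ⟨a,z,−⟩, the layer has target z. Its labels have parent part {(+,γ)}. The downward continuation is called for.

The right-hand sides form regular languages. The layers chosen form a chain on strictly increasing levels, and the parent parts are correct by construction. Lemma 4 shows that exactly the correct families are produced. ∎

**Counter procedure and complexity.** We use the following characterisation [9, 25].

**Proposition 6.** *A finite multiset of productions of a context-free grammar is the multiset used in some complete derivation tree iff the following hold.*

(F) *For every nonterminal, its number of occurrences on left-hand sides equals its number of occurrences on right-hand sides, plus one if it is the axiom.*

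(R) *Every nonterminal occurring in the multiset is reachable from the axiom through productions in the multiset.*

**Lemma 7.** *From a level grammar G and a finite automaton 𝒜 one can compute a VASS that has an accepting run iff 𝒜 accepts the trace of some derivation of G.*

*Proof.* Let Q be the set of nonterminals of G. For each n we define an ordinary context-free grammar Gₙ. For X ∈ Q it has nonterminals $X_i$ for 1 ≤ i ≤ n, and $X_g^+$, $X_g^-$ for 0 ≤ g ≤ n. The latter represent a request for X crossing *gap* g, between levels g and g+1, upwards or downwards. The axiom is $S_0^+$. The productions of level i are of three kinds.

- For each rule of G with head X, there is a production with head $X_i$. Its body has $Y_i$ for each (Y,0), $Y_i^+$ for each (Y,+), and $Y_{i-1}^-$ for each (Y,−).
- The *arrivals* are $X_{i-1}^+\Rightarrow X_i$ and $X_i^-\Rightarrow X_i$.
- The *passages* are $X_{i-1}^+\Rightarrow X_i^+$ and $X_i^-\Rightarrow X_{i-1}^-$.

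Contracting arrivals and passages turns the complete derivation trees of Gₙ into exactly the n-level derivations of G.

The productions of every level are indexed by the same finite set P. A multiset of productions is therefore a sequence μ₁,…,μₙ of vectors in ℕ^P, and it determines the emitted trace.

Call μᵢ *balanced* if it satisfies the equations (F) for the nonterminals $X_i$. These equations involve no other level. Let lo(μᵢ) and hi(μᵢ) count the occurrences in μᵢ of the nonterminals of gaps i−1 and i. Both are vectors indexed by Q × {−,+}, and both depend linearly on μᵢ.

The nonterminal $X_g^+$ occurs only in bodies on level g and in heads on level g+1. For $X_g^-$ these roles are reversed. Let e be the unit vector of (S,+). Then (F) says that every μᵢ is balanced and that

$$\mathrm{lo}(\mu_1)=e,\qquad \mathrm{hi}(\mu_i)=\mathrm{lo}(\mu_{i+1})\ \ (1\le i<n),\qquad \mathrm{hi}(\mu_n)=0.\tag{1}$$

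We claim that a derivation with an accepted trace exists iff there is a sequence ν₁,…,νₙ, n ≥ 1, such that:

(i) every νᵢ is balanced;

(ii) the sequence satisfies (R), and 𝒜 accepts its trace;

(iii) the vectors c₀ = e and cᵢ = cᵢ₋₁ − lo(νᵢ) + hi(νᵢ) satisfy cᵢ₋₁ ≥ lo(νᵢ) for all i, and cₙ = 0.

The production counts of a derivation satisfy (i)–(iii), by Proposition 6 and (1).

Conversely, given ν, add passages on level i with multiplicities cᵢ₋₁ − lo(νᵢ), and call the result μ. A passage contributes the same unit vector to lo and hi. It affects neither balance nor the trace. Thus lo(μᵢ) = cᵢ₋₁ and hi(μᵢ) = cᵢ, and (F) holds.

To check (R), we need only consider gap nonterminals. We show by induction on g that every occurring $X_g^+$ is reachable. For g = 0 it is the axiom, by (1). For g > 0, condition (F) implies that it occurs in a body on level g. If that production belongs to ν, condition (ii) applies. Otherwise it is an added passage from $X_{g-1}^+$, and the induction hypothesis applies. Downward induction handles $X_g^-$, since no $X_n^-$ occurs. Proposition 6 now proves the claim.

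Let κᵢ be νᵢ with its entries truncated at 2. Condition (ii) depends only on the word κ₁⋯κₙ. It is definable in monadic second-order logic, because a set of nonterminals of Gₙ is described by a fixed number of sets of positions. Hence we can compute a finite automaton ℬ for it.

For each letter κ, the pairs (lo(ν), hi(ν)), over balanced ν with truncation κ, form a computable semilinear set. This is a finite union of linear sets, each given by a base and finitely many periods.

The VASS has a vector of *main* counters and a vector of *buffer* counters, both indexed by Q × {−,+}. It first adds e to the main counters and then simulates ℬ. For a transition reading κ, it chooses one of the linear sets and applies its base once and its periods arbitrarily often. Applying a pair subtracts the first component from the main counters and adds the second to the buffers. Between transitions of ℬ, it may move any amounts from the buffers to the corresponding main counters. It may accept after at least one transition, in a final state of ℬ.

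After i simulated transitions, the sum of the two counter vectors is cᵢ. During a transition the main counters only decrease, so lo(νᵢ) ≤ cᵢ₋₁. An accepting run therefore yields (i)–(iii). Conversely, any sequence satisfying (i)–(iii) is simulated by emptying the buffers after each transition. ∎

Lemmas 3, 5 and 7 give a primitive recursive reduction to VASS reachability, which proves Theorem 1.

Runs of an unranked tree automaton can be described in FO²[↓,→] using extra unary predicates. So FO²[↓,→,≲] remains decidable relative to any given regular tree language.

## 4 Lower bounds

We now prove the other half of the classification, together with the bound for data equality.

**Theorem 8.** *Over finite data trees, and also over singular ones, satisfiability is*

(a) *Ackermann-hard for FO²[R,≲], for each R ∈ {↓,→,→⁺};*

(b) *Ackermann-hard for GF²[↓⁺,∼];*

(c) *undecidable for GF²[↓⁺,≲];*

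(d) *undecidable for FO²[→,→⁺,≲].*

Part (d) also follows from the result for words in [4]. We include a proof because it uses the same construction as the other parts.

**Runs without a successor relation.** Fix a counter automaton. Its *instructions* are its transitions and two new symbols. The symbol *start* enters the initial state and leaves no state. The symbol *stop* leaves the final state and enters no state.

A *demand* h is a pair (Aₕ,Bₕ) of sets of instructions. We use the following demands.

- For each state q, the *early* demand (instructions leaving q, instructions entering q).
- For each counter, the *early* demand (its decrements, its increments).
- For each counter, the *closing* demand (its increments, its decrements).

A *schedule* is a sequence of instructions in which *stop* occurs and *start* occurs at no position other than the first. For each demand h it comes with an injection fₕ from the positions with instructions in Aₕ to those with instructions in Bₕ. For early demands we require fₕ(i) < i.

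A schedule is *levelled* if its positions have distinct levels satisfying two conditions.

(Z1) If k zero-tests a counter and i increments or decrements that counter, then i < k iff ℓ(i) < ℓ(k).

(Z2) For closing demands, ℓ(fₕ(i)) < ℓ(i).

**Lemma 9.** *A VASS has an accepting run iff it has a schedule. A counter automaton has an accepting run iff it has a levelled schedule.*

*Proof.* Consider a schedule. An instruction can leave q only if the preceding instructions have entered q more often than they have left it. So the first instruction is *start*. Inductively, until *stop* occurs, exactly one state has such a surplus, the surplus is one, and the next instruction leaves that state. After *stop* there is no surplus and the sequence ends. Thus the sequence is a path in the automaton. The early counter demands keep the counters nonnegative, and the closing demands make their final values zero.

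Suppose the schedule is levelled. Let k be a zero test and i < k an increment of the tested counter. For the closing demand h we have ℓ(fₕ(i)) < ℓ(i) < ℓ(k), so fₕ(i) < k by (Z1). Before k there are therefore at least as many decrements as increments, and the test succeeds.

Conversely, enclose an accepting run between *start* and *stop*. For the state demands, map each position to its predecessor. For both demands of a counter, match its j-th increment with its j-th decrement. The decrement comes later, and no zero test of that counter separates the two.

To assign levels, list *start* and *stop*, then all positions concerning the first counter in run order, then those concerning the second, and so on. Within the list of each counter, reverse every maximal block without a zero test. Numbering the resulting list gives (Z1) and (Z2). ∎

**Encoding injections.** We use a unary predicate for each instruction, predicates sₕ and tₕ for each demand, and two further predicates *idle* and *end*. A *unit* is a node carrying an instruction. For a navigational predicate R, let φ_R say the following.

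1. Every node satisfies exactly one unary predicate, and some node satisfies *stop*.
2. Each level contains at most one unit, and at most one tₕ-node for each h.
3. The level of a unit with an instruction in Aₕ contains an sₕ-node. The level of a tₕ-node contains a unit with an instruction in Bₕ.
4. Every sₕ-node x has a tₕ-node y with xRy. No two sₕ-nodes are related by R.

This is a sentence of GF²[R,∼].

In a model, let u be a unit with an instruction in Aₕ. Choose an sₕ-node xᵤ on its level, and a tₕ-node yᵤ with xᵤRyᵤ. Let fₕ(u) be the unit on the level of yᵤ.

The map fₕ is injective. Indeed, distinct units give distinct nodes xᵤ. Two such nodes cannot share yᵤ: if R is ↓ or →, a node has at most one R-predecessor, and if R is ↓⁺ or →⁺, any two distinct R-predecessors of a node are related by R. By 2, distinct nodes yᵤ lie on distinct levels.

In the other direction, suppose the positions of a schedule have distinct levels. We create one unit per position. For each h and each u in the domain of fₕ we create a *link*: an sₕ-node on the level of u and a tₕ-node on the level of fₕ(u). Then 1–3 hold. It remains to arrange these nodes in a tree. Nodes labelled *idle* may have any level.

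*Proof of Theorem 8.* **(a)** Start from a VASS. Extend φ_R by requiring that no unit has a smaller level than a *start* unit, and that, for early h,

$$\forall x\forall y\,\big(xRy\wedge s_h(x)\wedge t_h(y)\Rightarrow y\prec x\big).\tag{2}$$

In any model, the units ordered by level form a schedule.

Conversely, take a schedule and put its i-th position on level i. Make the units children of an *idle* root. If R is ↓, attach each link to the root as a two-node path, with the sₕ-node on top. Otherwise, give each link its own *idle* parent below the root, with the sₕ-node on the left. This is a model, and Lemma 9 proves (a).

**(b)** Again start from a VASS. Extend φ_R, for R = ↓⁺, by the following guarded conditions.

5. A *start* node has no ancestor. Every *end* node has a *start* ancestor on its own level. Each level contains at most one *end* node. Every unit has an *end* descendant.
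6. No unit is a descendant of an sₕ-node.
7. For early h, no sₕ-node has an ancestor that is a unit on its own level, and every tₕ-node has such an ancestor.

By 5, the root is the only *start* node and there is exactly one *end* node. So all units lie on one path. Order them from the root downwards.

For early h we claim that fₕ(u) is a proper ancestor of u. By 7, fₕ(u) is an ancestor of yᵤ. If the claim failed, u would be an ancestor of yᵤ as well. The distinct nodes u and xᵤ would then be comparable, as both are ancestors of yᵤ. Condition 7 excludes u↓⁺xᵤ, and condition 6 excludes xᵤ↓⁺u. Thus the units form a schedule.

Conversely, give the positions of a schedule arbitrary distinct levels and arrange the units as a path. Below the last unit put an *end* node on the level of the root. Attach the link for h and u below fₕ(u), as a two-node path with the sₕ-node on top. For early h, the unit u is a proper descendant of fₕ(u), so it is not an ancestor of this link. Conditions 1–7 hold.

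**(c)** Apply the construction of (b) to an arbitrary counter automaton. Add (Z1), with ↓⁺ as the order of positions, and add (2) for the closing demands. Both additions are guarded by ↓⁺. Guards x ∼ y can be replaced by x ≲ y, moving y ≲ x into the body.

The second addition enforces (Z2), so every model yields a levelled schedule. Conversely, a levelled schedule yields the model described in (b), using its given levels. Lemma 9 proves undecidability.

**(d)** Start from an arbitrary counter automaton and take R = →. Require that any two distinct units are related by →⁺ in one direction, and that no unit precedes a *start* unit. For early h, require that every sₕ-node has a following sibling that is a unit on its level, and that every tₕ-node has a preceding sibling that is a unit on its level. Add (Z1) for the order →⁺, and (2) for the closing demands.

For early h, the nodes xᵤ and yᵤ are consecutive siblings, so fₕ(u) →⁺ xᵤ →⁺ u. Hence a model yields a levelled schedule.

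Conversely, list the units of a levelled schedule as the children of an *idle* root. Insert the link for h and u as two consecutive siblings, after fₕ(u) and before the next unit. This gives a model. ∎

The Main Theorem follows from Theorems 1 and 8. We also obtain the case of words.

**Corollary 10.** *Satisfiability of FO² over finite words with the successor relation and a total preorder on positions is Ackermann-complete.*

*Proof.* For the upper bound, represent a word by the children of the root in a tree of height one. This shape is definable in FO²[↓], so we can relativise the formula to the children and apply Theorem 1. For the lower bound, use Theorem 8(a) with R = →, concatenating the units and links into one word. ∎

## 5 Future work

For data equality, Theorem 1 shows that FO²[↓,→⁺,∼] is decidable, but gives only an Ackermannian bound. If this logic is elementary, then, by [4, 5] and Theorem 8(b), the boundary in the Main Theorem also separates the elementary from the non-primitive-recursive logics with equality. We have not determined this, nor proved an upper bound for FO²[↓⁺,∼].

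Other natural directions are infinite trees and hierarchies of total preorders in the sense of [12].

## Appendix: Proof of Lemma 4

For a set Z of siblings, let ext(Z) contain the leftmost and the rightmost node of each colour in Z. We use two facts. First,

$$\mathrm{ext}(\mathrm{ext}(Z)\cup Z')=\mathrm{ext}(Z\cup Z').\tag{3}$$

Second, a node has a member of Z of a given colour on a given side iff it has such a member in ext(Z). Write $Z_j$ for the set of nodes on level tⱼ, and define $Z_{<j}$, $Z_{\le j}$ and $Z_{>j}$ accordingly.

Suppose a correct arrangement is given. Let wⱼ list, from left to right, the nodes of

$$\mathrm{ext}(Z_{<j})\ \cup\ Z_j\ \cup\ \mathrm{ext}(Z_{>j}).$$

Represent the three sets by pairs of sign −, by labels, and by pairs of sign +, respectively. By the second fact, wⱼ is a layer. By (3), both its target and the source of wⱼ₊₁ list $\mathrm{ext}(Z_{\le j})\cup\mathrm{ext}(Z_{>j})$, with the same signs. So the layers form a chain.

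Conversely, suppose a chain is given. For each j, identify the positions of wⱼ retained in its target with the corresponding positions of wⱼ₊₁ retained in its source. These identifications are injective between consecutive layers, and they preserve colours and order.

A position of sign − is always retained in the source. It is identified with a position of the preceding layer that has sign − or carries a label. Since w₁ has no position of sign −, following these identifications backwards leads to a label. Symmetrically, a position of sign + leads forwards to a label.

After a labelled position, all positions identified with it have sign −. Before it, they all have sign +. Each class of identified positions therefore contains exactly one labelled position. We regard the classes as the given nodes.

Each layer linearly orders the nodes it mentions. The nodes that wⱼ₊₁ shares with w₁,…,wⱼ are exactly those identified through the target of wⱼ, and the two layers order them in the same way. Two finite linear orders that agree on their intersection have a common linear extension. By induction, there is an arrangement of all the nodes that respects every layer.

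In this arrangement, the positions of sign − in wⱼ are exactly $\mathrm{ext}(Z_{<j})$. This holds for j = 1, and the induction step follows from (3) and the definition of the target. Symmetrically, the positions of sign + are exactly $\mathrm{ext}(Z_{>j})$. This proves the last assertion of the lemma. Together with the second fact and the definition of a layer, it also shows that all left and right parts are correct. ∎
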